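\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sign}{sign}

\title{Mixed Discriminants and Wall-Crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cattani, Cueto, Dickenstein, Di Rocco and Sturmfels found that the degree
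of the mixed discriminant depends piecewise linearly on the maximal minors
of the Cayley matrix. We give an elementary proof, which replaces tropical
geometry by Hensel's lemma and one wall-crossing identity. The degree is
linear on every connected component of a tropical matroid stratum, and on
every maximal stratum. Two sparse triangles show that it need not be linear
on a disconnected stratum of lower dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $A_1,\ldots,A_n$ be finite subsets of $\ZZ^n$, and consider the equations
\begin{equation}\label{eq:system}
f_k(u)\,=\,\sum_{a\in A_k}c_{k,a}u^a\,=\,0\qquad(k=1,\ldots,n)
\end{equation}
on the torus $(\CC^*)^n$. Following \cite{CCDDS}, we call an isolated root a
\emph{non-degenerate multiple root} if the gradients of $f_1,\ldots,f_n$ are
minimally linearly dependent there. When the systems with such a root are
dense in a hypersurface, its irreducible equation is the \emph{mixed
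discriminant} $\Delta_{A_1,\ldots,A_n}$. In all other cases the mixed
discriminant is $1$. This note is about how its degrees in the coefficients
of $f_1,\ldots,f_n$ vary with the exponents.

The exponents are recorded by the \emph{Cayley matrix} $A$, whose $m$ columns
are the vectors $(e_k,a)\in\ZZ^{2n}$ with $a\in A_k$. We assume that $A$ has
rank $2n$. Its columns come in blocks, which form a partition
$\cI=\{I_1,\ldots,I_n\}$ of $[m]=\{1,\ldots,m\}$, and they generate a sublattice of
finite index $i(A)$. The \emph{mixed discriminant cycle} is
$\Delta_{A_1,\ldots,A_n}^{i(A)}$. The maximal minors of $A$ form its Pl\"ucker
vector $\xi\in\wedge^{2n}\RR^m$. If we allow real exponents, then these vectors
fill out the \emph{mixed Grassmannian} $G(2n,\cI)$. Its \emph{tropical matroid
strata} are obtained by fixing the matroid of $A$ and the signs of certain
linear forms in $\xi$; see Definition~\ref{def:strata}.

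\begin{thm}\label{thm:main}
The multidegree of the mixed discriminant cycle depends piecewise linearly on
$\xi\in G(2n,\cI)$. More precisely:
\begin{enumerate}
\item The tropical matroid strata have finitely many connected components,
and on each of these the multidegree is given by linear forms in $\xi$.
\item On a component with non-empty interior, these forms are unique up to
linear forms that vanish on $G(2n,\cI)$.
\item On a maximal stratum, the same forms serve for all components.
\end{enumerate}
\end{thm}

This is the main theorem of Cattani, Cueto, Dickenstein, Di Rocco and
Sturmfels \cite[Theorem~1.1]{CCDDS}, with one necessary correction. Their
statement claims linearity on every stratum and does not mention components.
With their definition of the strata taken literally, that claim is false, as
Example~\ref{ex:counter} shows. Theorem~\ref{thm:signs} gives a further sign
condition under which it holds with no connectivity hypothesis. That
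condition is automatic on maximal strata.

The argument in \cite{CCDDS} has two steps. The first is a formula of
Dickenstein, Feichtner and Sturmfels \cite{DFS}, obtained from the tropical
discriminant and its intersection multiplicities. It writes the degree as a
sum of determinants, one for each cone in a certain list that contains a
generic vector. The second step identifies the chambers of two hyperplane
arrangements, built from two points of a stratum. This identification is
asserted to follow from the equality of the matroids, but by
Example~\ref{ex:counter} it does not always exist.

In Section~\ref{sec:2} we derive the formula of \cite{DFS} directly from
Hensel's lemma. In Section~\ref{sec:3} we prove parts (1) and (2) without
comparing arrangements. The idea is to take the cones from one point $\xi$ and
the determinants from another point $\xi'$. The resulting sum is linear in
$\xi'$. It does not depend on the generic vector, and is therefore locally
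constant in $\xi$. This completes the proof of piecewise linearity.
Section~\ref{sec:4} is needed only for disconnected strata.

As in \cite{DFS}, we work over $\CC$. The only result on discriminants that we
use without proof is the biduality theorem. For degree formulas of a different
kind, given by alternating sums over faces, see Esterov \cite{Est} and Matsui
and Takeuchi \cite{MT}.

\section{Counting Singular Points}\label{sec:2}

Let $A$ be an integer $d\times m$ matrix of rank $d\geq2$, with columns
$a_1,\ldots,a_m$. Write $e_J=\sum_{j\in J}e_j$ for $J\subseteq[m]$, and assume
that $e_{[m]}$ lies in the row span of $A$. A point $x\in(\CC^*)^d$ is a
singular zero of $\sum_jc_jx^{a_j}$ if and only if
\begin{equation}\label{eq:sing}
\lambda\,:=\,(c_1x^{a_1},\ldots,c_mx^{a_m})\,\in\,\ker A.
\end{equation}
This is the starting point of Kapranov's Horn uniformization \cite{Kap}. The
closure $Z\subset\CC^m$ of the set of $c$ for which \eqref{eq:sing} is solvable
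is irreducible. It is the cone over the dual of the toric variety parametrized
by $(x^{a_1}:\cdots:x^{a_m})$. The \emph{$A$-discriminant} $\Delta_A$ is the
equation of $Z$ if $Z$ is a hypersurface, and is $1$ otherwise. We put
$\tilde\Delta_A=\Delta_A^{i(A)}$, where $i(A)=[\ZZ^d:\ZZ A]$.

By biduality \cite[Chapter~1, \S1]{GKZ}, if the dual of an irreducible complex
projective variety is a hypersurface, then a general tangent hyperplane is
tangent at only one smooth point. The homomorphism $x\mapsto(x^{a_j})_j$ has a
kernel of order $i(A)$, and its image contains the scalars. We conclude:
\begin{itemize}
\item[$(*)$] If $\Delta_A\neq1$ and $c\in Z$ is general, then \eqref{eq:sing}
determines the vector $(x^{a_j})_j$ up to scaling. Each non-zero multiple of
this vector comes from exactly $i(A)$ solutions $x$.
\end{itemize}

The next lemma is \cite[Theorem~2.1]{CCDDS}. We include a proof, along the
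same lines.

\begin{lem}\label{lem:cayley}
If $A$ is the Cayley matrix of $A_1,\ldots,A_n$, then
$\Delta_{A_1,\ldots,A_n}=\Delta_A$.
\end{lem}

\begin{proof}
Write $x=(y,u)$. Then \eqref{eq:sing} says that $u$ solves \eqref{eq:system} and
$\sum_ky_k\nabla f_k(u)=0$. So every system with a non-degenerate multiple root
lies in $Z$, which settles the case $\Delta_A=1$. Otherwise, let $c\in Z$ be
general. By $(*)$, there are finitely many solutions $(y,u)$ up to scaling $y$.
Fix one. The relations among the gradients at $u$ must be the multiples of
$y\in(\CC^*)^n$, so the gradients are minimally dependent. If $u$ lay on a curve
of roots, they would be minimally dependent at all nearby points of that curve,
contrary to finiteness. Hence $u$ is a non-degenerate multiple root.
\end{proof}

Let $W$ be the quotient of $\RR^m$ by the row span of $A$. It has dimension
$r=m-d$. The images $b_1,\ldots,b_m\in W$ of the unit vectors form the
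\emph{Gale dual} of $A$, and their matroid is denoted $M^*(A)$. A vector
$\lambda\in\ker A$ is a linear form on $W$, with value $\lambda_j$ at $b_j$. If
$b_j=0$, then $x^{a_j}$ can be rescaled alone without affecting
\eqref{eq:sing}, so $\Delta_A=1$ by $(*)$. This case is detected by the matroid,
and we exclude it from now on.

For $J\subseteq[m]$, let $W_J$ be the span and $\sigma_J$ the sum of the vectors
$b_j$ with $j\in J$. The set $J$ is a \emph{flat} if $W_J$ contains no other
$b_j$. A \emph{flag} $\cJ$ is a chain of flats
$\emptyset=J_0\subset J_1\subset\cdots\subset J_r=[m]$ with $\dim W_{J_k}=k$. We
write $[\,\cdot,\ldots,\cdot\,]$ for the determinant on $W$ induced by
$\det(A^T,\cdot,\ldots,\cdot)$. To a flag $\cJ$ and an index $i$ we attach a
number and a cone:
\begin{equation}\label{eq:DC}
\begin{aligned}
D_{\cJ,i}&\,=\,\det(A^T,e_{J_1},\ldots,e_{J_{r-1}},e_i)
\,=\,[\sigma_{J_1},\ldots,\sigma_{J_{r-1}},b_i],\\
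C_{\cJ,i}&\,=\,\RR_{>0}\{\sigma_{J_1},\ldots,\sigma_{J_{r-1}},-b_i\}\,\subset\,W.
\end{aligned}
\end{equation}

\begin{prop}[{\cite[Theorem~1.2]{DFS}}]\label{prop:count}
Suppose that the coordinates of $\omega\in\RR^m$ are linearly independent over
$\QQ$, and let $w$ be the image of $\omega$ in $W$. In the monomial of
$\tilde\Delta_A$ of lowest $\omega$-weight, the variable $c_i$ has exponent
\[
\sum_{\cJ\,:\,w\in C_{\cJ,i}}|D_{\cJ,i}|.
\]
\end{prop}

\begin{exmp}\label{ex:triangles}
For positive integers $p\neq q$, consider the two sparse triangles of
\cite[Example~4.5]{CCDDS}. Their Cayley matrix is
\[
A(p,q)\,=\,\begin{pmatrix}
1&1&1&0&0&0\\ 0&0&0&1&1&1\\ 0&p&0&0&q&0\\ 0&0&p&0&0&q
\end{pmatrix}.
\]
Here $b_j=q\beta_j$ and $b_{j+3}=-p\beta_j$ for $j=1,2,3$, where
$\beta_1+\beta_2+\beta_3=0$ and $[\beta_1,\beta_2]=1$. There are three flags,
given by $J_1=\{j,j+3\}$, and $\sigma_{J_1}=(q-p)\beta_j$. For $i\leq3$ we find
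\begin{equation}\label{eq:triangles}
D_{\cJ,i}=q(q-p)[\beta_j,\beta_i]\qquad\text{and}\qquad
D_{\cJ,i+3}=-p(q-p)[\beta_j,\beta_i].
\end{equation}
The six two-dimensional cones $C_{\cJ,i}$ with $i\leq3$ cover a generic point
once if $p<q$, and twice if $p>q$. So the degree of $\tilde\Delta_A$ in the
coefficients of $f_1$ is $q(q-p)$ in the first case and $2q(p-q)$ in the second.
This agrees with \cite[(1.6)]{CCDDS}.\hfill$\Diamond$
\end{exmp}

Like the proof in \cite{DFS}, ours counts points over a field of power series.
We do so by reducing to binomial systems, as in the polyhedral homotopy of Huber
and Sturmfels \cite{HS}. Szenes and Vergne \cite{SV} made a related
flag-by-flag analysis of such equations.

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Let $K$ be the field of series in $t$ with complex coefficients, real exponents
and well-ordered support. It is algebraically closed, and its valuation $\val$
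is the lowest exponent. Put $c_j=t^{\omega_j}$ for $j\neq i$. We count, in two
ways, the solutions $(x,c_i)\in(K^*)^{d+1}$ of \eqref{eq:sing} for which
$\tau=\val(c_i)-\omega_i$ is positive.

The $m-1$ elements $c_j$ are algebraically independent over $\CC$. Hence there
are no solutions if $\Delta_A=1$. Otherwise $\Delta_A$ is irreducible, and it is
not the variable $c_i$ because $b_i\neq0$. As a polynomial in $c_i$, it
therefore has simple non-zero roots, and each root gives a general point of $Z$.
Let $\alpha$ be the exponent of $c_i$ in the lowest monomial of $\Delta_A$. If
we substitute $c_i=t^{\omega_i}s$ and divide by the lowest power of $t$, then
$\Delta_A$ reduces to a constant times $s^\alpha$. So exactly $\alpha$ roots
have $\tau>0$. By $(*)$, each of them determines $\lambda$ up to scaling. Once
the scalings are fixed, we have $i(A)\,\alpha$ solutions, and this is the
exponent we want.

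For the second count, fix indices $s_k\in J_k\setminus J_{k-1}$ for each flag.
Given a solution, the sets $\{j:\val(\lambda_j)\geq\rho\}$ are flats, since a
linear relation among the $b_j$ also holds among the $\lambda_j$. Refine this
chain of flats to a flag $\cJ$, and scale so that $\lambda_{s_r}=1$. Then
$\val(\lambda)=\sum_{k<r}\tau_ke_{J_k}$ with $\tau_k\geq0$. Taking valuations in
\eqref{eq:sing}, we obtain
\begin{equation}\label{eq:val}
\omega\,=\,\tau_1e_{J_1}+\cdots+\tau_{r-1}e_{J_{r-1}}-\tau e_i-A^T\nu,
\end{equation}
where $\nu=\val(x)$. Since $\omega$ lies in no proper rational subspace, we have
$D_{\cJ,i}\neq0$ and all $\tau_k>0$. Thus $\cJ$ is determined by the root, and
$w\in C_{\cJ,i}$.

Conversely, fix a flag with $w\in C_{\cJ,i}$. Then \eqref{eq:val} holds for
unique $\tau_k>0$, $\tau>0$ and $\nu$. We use $\mu_k=\lambda_{s_k}$ as
coordinates on $\ker A$, and we set $\mu_r=1$. Now \eqref{eq:sing} reads
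\[
\gamma_j\mu_k+(\text{a linear form in }\mu_1,\ldots,\mu_{k-1})\,=\,c_jx^{a_j}
\qquad\text{for }j\in J_k\setminus J_{k-1},
\]
with rational coefficients and $\gamma_j\neq0$. These are $m$ equations in the
$m$ unknowns $x,\mu_1,\ldots,\mu_{r-1},c_i$. The solutions with flag $\cJ$ are
those with
\[
\val(x)=\nu,\qquad\val(\mu_k)=\tau_k+\cdots+\tau_{r-1},\qquad
\val(c_i)=\omega_i+\tau.
\]
Factor these powers of $t$ out of the unknowns, and divide each equation by its
lowest power of $t$. Since $\val(\mu_k)$ is strictly decreasing in $k$, the
system reduces to the binomial system
$\gamma_j\bar\mu_k=\bar c_j\bar x^{a_j}$, where $\bar\mu_r=1$ and $\bar c_j=1$
for $j\neq i$. Its exponent matrix is
$(A^T,-e_{J_1\setminus J_0},\ldots,-e_{J_{r-1}\setminus J_{r-2}},e_i)$, with
determinant $\pm D_{\cJ,i}$. So it has $|D_{\cJ,i}|$ solutions in $(\CC^*)^m$,
all with invertible Jacobian. By Hensel's lemma, each of them lifts to exactly
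one solution over~$K$.
\end{proof}

\section{The Degree is Linear on Connected Strata}\label{sec:3}

For a partition $\cI$ of $[m]$, let $G(d,\cI)\subset\wedge^d\RR^m$ be the set of
Pl\"ucker vectors $\xi$ of real $d\times m$ matrices whose row span contains
$e_I$ for all $I\in\cI$. The Gale dual and the objects in \eqref{eq:DC} make
sense for every non-zero $\xi\in G(d,\cI)$, and
$D_{\cJ,i}=\xi\wedge e_{J_1}\wedge\cdots\wedge e_{J_{r-1}}\wedge e_i$ is a linear
form in~$\xi$.

\begin{definition}[{\cite[Definition~4.3]{CCDDS}}]\label{def:strata}
A \emph{tropical matroid stratum} consists of all non-zero $\xi\in G(d,\cI)$
with a given matroid $M^*(A)$ and with given signs in $\{+,0,-\}$ for all the
determinants $D_{\cJ,i}$. We call it \emph{maximal} if it has non-empty interior
in $G(d,\cI)$.
\end{definition}

Fix a block $I\in\cI$. For an integer matrix $A$, the polynomial
$\tilde\Delta_A$ is homogeneous in the variables $c_i$ with $i\in I$. We denote
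its degree in these variables by $\deg_I(\tilde\Delta_A)$.

\begin{thm}\label{thm:connected}
On each connected component of a tropical matroid stratum of $G(d,\cI)$, the
degree $\deg_I(\tilde\Delta_A)$ is given by a linear form in $\xi$.
\end{thm}

The proof rests on one lemma, which holds for any non-zero vectors
$b_1,\ldots,b_m$ that span an oriented real vector space $W$ of dimension $r$.
A real function $z$ on flags is a \emph{cycle} if, for $0<k<r$, its values add
up to zero when $J_k$ varies and the other flats stay fixed. A \emph{frame} $v$
is a choice of a vector $v_J\in W_J$ for each non-empty flat $J$, such that
$v_\cJ=(v_{J_1},\ldots,v_{J_r})$ is a basis whenever $z(\cJ)\neq0$. We set
\[
N_z(v,w)\,=\sum_{\cJ\,:\,w\in\RR_{>0}v_\cJ}z(\cJ)\,\sign[v_\cJ].
\]
Here $w\in W$ is \emph{generic}: it avoids the \emph{walls}, which are the
hyperplanes spanned by facets of the cones with $z(\cJ)\neq0$. When several
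cycles or frames are in play, we use the walls of all of them. Signed counts of
cones are a standard way to compute winding numbers; compare \cite{HM}, and
\cite{SV} for cones attached to flags.

\begin{lem}\label{lem:wall}
Let $w$ cross a wall in the direction $\eta$, at a point $p$ that lies on no
other wall. Then $N_z(v,w)$ changes by
\[
\sum_{\cJ\,:\,p\in\RR_{>0}\{v_{J_1},\ldots,v_{J_{r-1}}\}}
z(\cJ)\,\sign[v_{J_1},\ldots,v_{J_{r-1}},\eta].
\]
In particular, replacing $v_{[m]}$ changes the function $N_z(v,\cdot)$ by a
constant.
\end{lem}

\begin{proof}
The term of $\cJ$ changes only if $p$ lies in the facet that omits some
$v_{J_k}$. The point $w$ enters the cone if $\eta$ points to the side of
$v_{J_k}$, and leaves it otherwise. In both cases the term changes by
$z(\cJ)\sign[v_{J_1},\ldots,\eta,\ldots,v_{J_r}]$, with $\eta$ in position $k$.
Neither the facet nor the sign depends on $J_k$. As $z$ is a cycle, the changes
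with $k<r$ cancel. Those with $k=r$ give the stated sum, which does not involve
$v_{[m]}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
For $\xi$ and $\xi'$ in the same stratum, and for generic $w$, put
\begin{equation}\label{eq:L}
L(\xi,\xi')\,=\,\sum_{i\in I}\ \sum_{\cJ\,:\,w\in C_{\cJ,i}(\xi)}|D_{\cJ,i}(\xi')|.
\end{equation}
The signs of the determinants are fixed on the stratum, so this is a linear form
in $\xi'$.

We claim that it does not depend on $w$. The function
$z_i(\cJ)=-D_{\cJ,i}(\xi')$ is a cycle. Indeed, as $X$ runs over the flats
strictly between $J_{k-1}$ and $J_{k+1}$, the sets $X\setminus J_{k-1}$ partition
$J_{k+1}\setminus J_{k-1}$. So $\sum_Xe_X$ is a combination of $e_{J_{k-1}}$ and
$e_{J_{k+1}}$, and these lie in the span of the other columns in \eqref{eq:DC}.
(This is the usual check that the fan of flags in \cite{AK} is balanced.) The
inner sum in \eqref{eq:L} equals $N_{z_i}(v,w)$ for the frame
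\begin{equation}\label{eq:frame}
v_J=\sigma_J\quad\text{for }J\neq[m],\qquad v_{[m]}=-b_i
\end{equation}
in the Gale dual of $\xi$. Since $\xi'\wedge e_I=0$, we have
$\sum_{i\in I}z_i=0$. Hence the changes in Lemma~\ref{lem:wall} add up to zero
at every wall, and the claim follows.

Now fix $\omega\in\RR^m$ whose image $w$ is generic for $\xi$. This means that
$w$ has non-zero coordinates in each of the bases
$(\sigma_{J_1},\ldots,\sigma_{J_{r-1}},-b_i)$. By Cramer's rule, these
coordinates are continuous functions on the stratum, so they keep their signs
near $\xi$. Therefore $L(\xi,\xi')$ is locally constant in $\xi$. If $\xi'$ lies
in the component of $\xi$ and comes from an integer matrix $A'$, then
Proposition~\ref{prop:count} gives
\[
\deg_I(\tilde\Delta_{A'})\,=\,L(\xi',\xi')\,=\,L(\xi,\xi').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts {\rm(1)} and {\rm(2)}]
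There are finitely many strata. Each is semialgebraic, and so has finitely many
connected components \cite[\S2.4]{BCR}. Part (1) now follows from
Lemma~\ref{lem:cayley} and Theorem~\ref{thm:connected}.

For (2), let $\ell$ be the difference of two formulas on a component with
non-empty interior. Then $\ell(\xi)$ is a homogeneous polynomial in the last $n$
rows of a real Cayley matrix. Scaling these rows by a positive number keeps
$\xi$ in its component. By clearing denominators, we see that this polynomial
vanishes at all rational points of a non-empty open set. So it is zero, and
$\ell$ vanishes on $G(2n,\cI)$.
\end{proof}

\section{Disconnected Strata}\label{sec:4}

Different components of one stratum can require different formulas.

\begin{exmp}\label{ex:counter}
Let $\xi(p,q)$ be the Pl\"ucker vector of the matrix in
Example~\ref{ex:triangles}. Swapping the last two rows gives a Cayley matrix
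with the same matroid and the same degrees, and with Pl\"ucker vector
$-\xi(p,q)$. By \eqref{eq:triangles}, a single stratum contains the points
$\xi(p,q)$ with $p<q$ and the points $-\xi(p,q)$ with $p>q$. Suppose that a
linear form $\ell$ gives the degree in the coefficients of $f_1$ on this
stratum. Then $\ell(\xi(p,q))=q(q-p)$ for all integers $0<p<q$, and hence
identically in $p$ and $q$. For $p>q$ we get $\ell(-\xi(p,q))=q(p-q)$, whereas
the degree is $2q(p-q)$.\hfill$\Diamond$
\end{exmp}

The reason is that $D_{\cJ,i}$ is a product, and the stratum does not record the
signs of its factors. A \emph{step} is a pair of flats $X\subset J$ with
$\dim W_J/W_X=1$. Given a step, a vector $y\in W_J$ and an index
$j\in J\setminus X$, let $(y:b_j)$ be the ratio of $y$ to $b_j$ in the line
$W_J/W_X$. For any indices $s_k\in J_k\setminus J_{k-1}$ we have
\begin{equation}\label{eq:factor}
D_{\cJ,s_r}\,=\,[b_{s_1},\ldots,b_{s_r}]\,\prod_{k=1}^{r-1}(\sigma_{J_k}:b_{s_k}).
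\end{equation}
The flags for which this is non-zero are the \emph{non-splitting flags} of
Curran and Cattani \cite{CC}.

\begin{thm}\label{thm:signs}
Subdivide a tropical matroid stratum by the signs of the ratios
$(\sigma_{J_k}:b_j)$, where $\cJ$ is non-splitting, $0<k<r$ and
$j\in J_k\setminus J_{k-1}$. On each part, connected or not,
$\deg_I(\tilde\Delta_A)$ is given by a linear form in $\xi$.
\end{thm}

We shall show that $N_z(v,w)$ is determined by signs. Let $(b_j)$ and $(b'_j)$
be configurations with the same matroid in oriented spaces $W$ and $W'$. Declare
some steps to be \emph{allowed}, and let $\cG$ be the set of flags whose steps
are all allowed. We assume that
\begin{equation}\label{eq:H}
[b_{s_1},\ldots,b_{s_r}]\cdot[b'_{s_1},\ldots,b'_{s_r}]\,>\,0\qquad
\text{for all }\cJ\in\cG\text{ and all }s_k\in J_k\setminus J_{k-1}.
\end{equation}
Two vectors $y\in W_J$ and $y'\in W'_J$ \emph{match at $J$} if
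$(y:b_j)(y':b'_j)>0$ for every step $X\subset J$ of a flag in $\cG$ and every
$j\in J\setminus X$. By \eqref{eq:H}, it is enough to check one $j$ for each
step. Hence, for any ordering $j_1,j_2,\ldots$ of $J$, any common choice of
signs, and small $\varepsilon>0$, the vectors
\begin{equation}\label{eq:lex}
\pm b_{j_1}\pm\varepsilon b_{j_2}\pm\varepsilon^2b_{j_3}\pm\cdots
\qquad\text{and}\qquad
\pm b'_{j_1}\pm\varepsilon b'_{j_2}\pm\varepsilon^2b'_{j_3}\pm\cdots
\end{equation}
match at $J$. Matching is an open condition, so matching vectors can always be
perturbed to be generic for finitely many frames.

\begin{lem}\label{lem:signs}
Let $z$ be a cycle supported on $\cG$. Suppose that $v_J$ and $v'_J$ match at
$J$ for all $J$, and that the generic vectors $w$ and $w'$ match at $[m]$. Then
$N_z(v,w)=N_z(v',w')$.
\end{lem}

\begin{proof}
We use induction on $r$. The cases $r=1$ and $z=0$ are clear. Let $\delta$ be
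the difference of the two sides. We will move the frames, without changing
$\delta$, until no cone contains $w$ or $w'$.

First we show that $\delta$ is unchanged if $(v_J,v'_J)$ is replaced by another
matching pair, for one flat $J\neq[m]$. We may assume that $J$ occurs in $\cG$.
A flag through $J$ consists of a lower flag $\cL$ in $W_J$ and an upper flag
$\cU$ in $W/W_J$, and it lies in $\cG$ exactly when both halves have only
allowed steps. Orient $W_J$ and $W'_J$ by the initial parts of one pair of bases
in \eqref{eq:H}, and orient the quotients so that signs of determinants
multiply. Then \eqref{eq:H} holds for the upper flags, and hence for the lower
flags as well. Write $v^-$ and $v^+$ for the induced frames in $W_J$ and
$W/W_J$, and $\bar w$ for the image of $w$ in $W/W_J$. The contribution to
$N_z(v,w)$ of the flags through $J$ is
\[
\sum_{\cU\,:\,\bar w\in\RR_{>0}v^+_\cU}
\sign[v^+_\cU]\cdot N_{z(\cdot,\,\cU)}(v^-,w_\cU),
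\]
where $w_\cU$ is the projection of $w$ to $W_J$ along the vectors $v_X$, for the
flats $X\supsetneq J$ in $\cU$. By Lemma~\ref{lem:wall}, replacing $v_J$ changes
the function $N_{z(\cdot,\,\cU)}(v^-,\cdot)$ by a constant $\bar z(\cU)$. We
compute all these constants at one generic pair of points that match at $J$.
By induction, they are the same for both configurations. This computation also
expresses $\bar z$ as a linear combination of the cycles $z(\cL,\cdot)$, so
$\bar z$ is a cycle supported on allowed upper flags. Thus $N_z(v,w)$ changes by
$N_{\bar z}(v^+,\bar w)$. By induction again, $N_z(v',w')$ changes by the same
amount.

We may now write $\delta=\delta(v_{[m]},w)$, where each argument stands for a
matching pair. Let $H=J_{r-1}$ for some $\cJ\in\cG$. We claim that $\delta=0$ if
the hyperplane $W_H$ separates $v_{[m]}$ from $w$. Indeed, choose all pairs
$(v_J,v'_J)$ with $J\neq[m]$ as in \eqref{eq:lex}, with signs such that no
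$\pm b_j$ lies strictly on the side of $w$. Then no cone contains $w$, so
$N_z(v,w)=0$. By matching, the primed vectors have the same position relative to
$W'_H$, so $N_z(v',w')=0$ as well.

Finally, since $z$ is a non-zero cycle, there are two different such flats $H_1$
and $H_2$. Take a pair $(y,y')$ as in \eqref{eq:lex} for $J=[m]$, with
$j_1\in H_2\setminus H_1$ and $j_2\in H_1\setminus H_2$. Choose the first two
signs so that $W_{H_1}$ separates $y$ from $w$, and $W_{H_2}$ separates $-y$ from
$v_{[m]}$. Let $(p,p')$ be a generic pair near $(-y,-y')$. By the claim,
$\delta(y,w)=\delta(y,p)=\delta(v_{[m]},p)=0$. By Lemma~\ref{lem:wall},
\[
\delta(v_{[m]},w)-\delta(y,w)\,=\,\delta(v_{[m]},p)-\delta(y,p).
\]
Hence $\delta(v_{[m]},w)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signs}]
Let $\xi$ and $\xi'$ lie in the same part, and let $(w,w')$ be a generic
perturbation of a pair \eqref{eq:lex} for $J=[m]$. Fix $i\in I$, and let $v$ and
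$v'$ be the frames \eqref{eq:frame} for $\xi$ and $\xi'$. Allow the steps
$X\subset J$ with $v_J\notin W_X$, so that $\cG=\{\cJ:D_{\cJ,i}\neq0\}$. Then
\eqref{eq:H} follows from \eqref{eq:factor}. The frames match at the proper
flats by hypothesis, and at $[m]$ because $i\notin J_{r-1}$ for $\cJ\in\cG$.
We apply Lemma~\ref{lem:signs} to the cycle $z_i$ and sum over $i\in I$. This
gives $L(\xi,\xi')=L(\xi',\xi')$, so the linear form $L(\xi,\cdot)$ computes the
degree on the whole part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part {\rm(3)}]
We show that Theorem~\ref{thm:signs} does not subdivide a maximal stratum. Let
$V=\RR^m/\langle e_{I_1},\ldots,e_{I_n}\rangle$. The relations among the unit
vectors in $V$ are generated by the sums over the blocks. A maximal stratum
contains a point at which $W$ is a generic $r$-dimensional quotient of $V$. So
its flats of rank less than $r$ are those of the unit vectors in $V$. For $k<r$,
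the set $J_k\setminus J_{k-1}$ therefore consists either of one element, or of
the last two elements of a block whose other elements lie in $J_{k-1}$. At every
point of the stratum, the ratio $(\sigma_{J_k}:b_j)$ is $1$ in the first case
and $0$ in the second.
\end{proof}

\end{document}
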